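\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Half}{{\mathbb H}}
\newcommand{\Disk}{{\mathbb D}}
\newcommand{\F}{{\cal F}}
\newcommand{\En}{{\cal E}}
\newcommand{\Grid}{{\cal G}}
\newcommand{\dist}{{\rm dist}}
\def\Im{{\rm Im}\,}
\def\Re{{\rm Re}\,}
\def\p{\partial}
\def\e{\epsilon}

\begin{document}

\title{The Neumann spectrum of a domain bounded by $SLE_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $\kappa\neq 4$, the domains cut out of the disk by a Schramm-Loewner
evolution ($SLE_\kappa$) are H\"older domains, and their Neumann spectrum is
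discrete. We treat the remaining case, $\kappa=4$. With probability one the
Neumann spectrum is all of $[0,\infty)$, and it is purely singular. We also
show that reflecting Brownian motion in the domain approaches equilibrium at
rate $t^{-2+o(1)}$, and that the $(q,2)$-Poincar\'e inequality holds for
$q<4/3$ and fails for $q>4/3$. We do not decide whether the spectrum is pure
point.
\end{abstract}

\section{Introduction}

The Schramm-Loewner evolution $SLE_\kappa$ \cite{Sch} describes interfaces
of critical planar models in the limit of small mesh. The value $\kappa=4$
belongs to the level lines of the Gaussian free field \cite{SS}, and it is
the largest value for which the curve is simple. An $SLE_4$ curve crossing
the unit disk divides it into two Jordan domains. This paper concerns the
Neumann problem in such a domain.

If $D$ is a bounded planar domain, its {\em Neumann Laplacian} $\Lambda$ is
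the nonnegative self-adjoint operator on $L^2(D)$ associated with the form
\[ \En(u,v)=\int_D\nabla u\cdot\nabla\bar v,\qquad u,v\in H^1(D). \]
Up to a factor of two in time, $e^{-t\Lambda}$ is the semigroup of reflecting
Brownian motion. The Dirichlet spectrum of a bounded domain is always
discrete, but the spectrum of $\Lambda$ need not be. The classical
obstruction is a sequence of small rooms attached by narrow passages. The
following was known.

\begin{itemize}
\item Hempel, Seco and Simon \cite{HSS} built bounded domains whose essential
Neumann spectrum is any prescribed closed subset of $[0,\infty)$. Simon
\cite{Sim} built a bounded spiral domain with absolutely continuous spectrum
$[0,\infty)$. Rough domains have been studied by comparison with trees in
\cite{EH} and through hyperbolic geometry in \cite{BCM}.

\item If $\kappa<8$ and $\kappa\neq4$, the components of the complement of
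$SLE_\kappa$ in the disk are H\"older domains \cite{RS}. In such a domain the
Poincar\'e inequality holds and $H^1$ embeds compactly in $L^2$ \cite{SmS},
so the spectrum is discrete.

\item For $\kappa=4$, Kavvadias, Miller and Schoug \cite{KMS} proved that the
uniformizing map has modulus of continuity $(\log 1/s)^{-1/3+o(1)}$ and that
the quasihyperbolic distance to a base point is not integrable. Using
Liouville quantum gravity, they found bottlenecks behind which a ball of
radius $r$ has harmonic measure $\exp\{-r^{-3+o(1)}\}$. This is the work
closest to ours.
\end{itemize}

The bottlenecks of \cite{KMS} lead one to expect that there is no spectral
gap at $\kappa=4$. They do not tell us what the spectrum is or what type it
has, and we know of no earlier treatment of these questions. Let $D$ be one
side of a chordal $SLE_4$ in the unit disk. We prove that the following hold
with probability one.

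\begin{itemize}
\item The spectrum of $\Lambda$ is $[0,\infty)$ (Theorem \ref{specthm}). In
particular, the Poincar\'e inequality and Weyl's law both fail.

\item $\Lambda$ has no absolutely continuous spectrum (Theorem
\ref{singthm}).

\item From every starting point in $D$, the total variation distance of
reflecting Brownian motion from equilibrium is $t^{-2+o(1)}$ (Theorem
\ref{mixthm}).

\item The $L^q$ norm of a mean zero function is controlled by the $L^2$ norm
of its gradient if $q<4/3$, and not if $q>4/3$. The quasihyperbolic distance
has integrable $p$th power if $p<2/3$, and not if $p>2/3$ (Theorem
\ref{sobthm}). The case $p=1$ is the result of \cite{KMS} quoted above.
\end{itemize}

Here is the heuristic picture. A room of size $r$ behind a passage of
extremal length $T$ has a mode of vibration with eigenvalue about $1/(Tr^2)$.
The curve has $r^{-3/2}$ opportunities to make a room of size $r$, and the
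passage is longer than $T$ with probability about $T^{-1/2}$. Hence about
$r^{-1/2}$ rooms of size $r$ have eigenvalue near any given $\lambda$.
Absolutely continuous spectrum would require waves to travel through many
long passages in succession, and such chains of passages are too rare.

We expect the spectrum to be pure point, but we have not proved this.

\subsection{Overview of the paper}

Section \ref{kernelsec} sets up notation and introduces a kernel $K(z,w)$,
which measures the length of the passages shared by $z$ and $w$. Two
propositions about $K$ are stated there. Proposition \ref{upperprop} limits
the area lying behind two long passages, and Proposition \ref{roomprop}
supplies rooms with prescribed properties. In Section \ref{neumannsec} we
deduce the theorems from them by deterministic arguments.

Proposition \ref{upperprop} is proved in Section \ref{uppersec}. The main
tool is a two-point estimate: two points that come very close to the driving
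function at the same time move together from then on. The last section proves
Proposition \ref{roomprop}. Both proofs use the forward Loewner flow, and
neither relies on \cite{KMS}.

\section{A kernel for the $SLE_4$ domain} \label{kernelsec}

\subsection{$SLE_4$ and notation}

Let $\gamma$ be chordal $SLE_4$ from $0$ to $\infty$ in the upper half plane
$\Half$, parameterized so that
\[ \p_t g_t(z)=\frac{1/2}{g_t(z)-U_t},\qquad g_0(z)=z, \]
where $B=-U$ is a standard Brownian motion with filtration $\F_t$. We write
\[ f_t(w)=g_t^{-1}(w+U_t),\quad Z_t(z)=g_t(z)-U_t,\quad
   Y_t=\Im Z_t,\quad \theta_t=\arg Z_t . \]
We use the following known facts.
\begin{itemize}
\item With probability one, $\gamma$ is simple,
$\gamma(0,\infty)\subset\Half$, and $\gamma(t)\to\infty$ \cite{RS}. Its
Hausdorff dimension is $3/2$ \cite{Bef}. A given point of $\Half$ is almost
surely not on $\gamma$.
\item The law of the set $\gamma$ is invariant under $z\mapsto1/\bar z$
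\cite{Zhan}.
\item With probability one, $\theta_t(z)\to\pi$ for $z$ to the left of
$\gamma$, and $\theta_t(z)\to0$ for $z$ to the right \cite{Sch2}. (Harnack's
inequality extends this from rational $z$ to all $z$.)
\item If $s<t$ and $z\notin\gamma[0,t]$, then
\cite[Corollary 3.44, Lemma 4.13]{Law}
\begin{equation} \label{move}
 |Z_t(z)-Z_s(z)|\leq c\,\Big[\sqrt{t-s}+\max_{s\leq u\leq t}|U_u-U_s|\Big].
\end{equation}
\end{itemize}

In a simply connected domain, let $\Upsilon$ denote half the conformal
radius, so that the hyperbolic metric is $|dz|/\Upsilon$. By the Koebe
theorems, $\Upsilon$ is within a factor $2$ of the distance to the boundary,
and $\log\Upsilon$ is $2$-Lipschitz in the hyperbolic metric. For
$\Half\setminus\gamma[0,t]$ this function is $\Upsilon_t=Y_t/|g_t'|$. From
now on $\Upsilon(z)$ means $\lim_{t\to\infty}\Upsilon_t(z)$, and
$\Upsilon=0$ on $\gamma$.

We identify $\Half$ with the unit disk $\Disk$ by $z\mapsto(z-i)/(z+i)$, and
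we let $D$ be the component to the left of $\gamma$. The operator $\Lambda$,
the area measure $m$, the norms $\|\cdot\|_q$ and the distance
$\delta(z)=\dist(z,\p D)$ always refer to the disk. We use the disk
coordinate through Section \ref{neumannsec} and the half plane coordinate
afterwards. On bounded subsets of $\Half$, the measure $m$ is comparable to
Lebesgue measure and $\delta$ is comparable to $\Upsilon$.

Constants $c$ are not random. Constants $C$, and those implicit in
$O(\cdot)$, may depend on $\gamma$ and on fixed parameters, but not on the
scale $r$, the time, or the points under consideration. A number is
{\em dyadic} if it is an integer power of $2$.

\subsection{The kernel}

Let $\phi:D\to\Disk$ be a conformal map and $o=\phi^{-1}(0)$. Define
\[ K(z,w)=K_z(w)=-\log\big|1-\overline{\phi(z)}\,\phi(w)\big|,\qquad
   T(z)=K(z,z). \]
Up to a bounded error, $T(z)$ is the hyperbolic distance from $o$ to $z$. We
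have
\begin{equation} \label{Kbounds}
 -\log2\leq K(z,w)\leq \min\{T(z),T(w)\}+\log2 .
\end{equation}
The value $K(z,w)$ changes by at most a universal constant when $z$ is moved
a distance at most $\delta(z)/2$. A different choice of $\phi$ changes $K$ by
a bounded function.

Write $\En(v)=\En(v,v)$. Every $v\in H^1(D)$ has an $\En$-orthogonal
decomposition
\[ v=v^0+h,\qquad v^0\in H^1_0(D),\quad h\mbox{ harmonic}. \]
Since $D$ is bounded, $\|v^0\|_q\leq c_q\,\En(v)^{1/2}$ for all $q<\infty$.
The mean value property then gives $|h(o)|\leq C\|v\|_{H^1}$. If $v$ is real
and $|v|\leq1$, then $|h|\leq1$. The function $K_z$ is bounded and harmonic.
Expanding $h\circ\phi^{-1}$ in a power series and using conformal invariance
of $\En$, we get the reproducing formula
\begin{equation} \label{repro}
 \En(v,K_z)=\pi\,[h(z)-h(o)],\qquad \En(K_w,K_z)=\pi K(z,w).
\end{equation}
In particular,
\begin{equation} \label{growth}
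 |h(z)-h(o)|^2\leq T(z)\,\En(v).
\end{equation}

\subsection{Two estimates}

Roughly, the geodesics from $o$ to $z$ and to $w$ run together for a distance
$K(z,w)$, and then the first one continues for a distance $T(z)-K(z,w)$. Let
\[ \Gamma(z)=\sup\big\{[1+K(z,w)]\,[1+T(z)-K(z,w)]:\;
   w\in D,\ \delta(w)\geq\delta(z)\big\}. \]
Both factors are at least $1-\log2>0$. Taking $w=z$ shows that
$\Gamma\geq1+T$. The next two statements do not depend on the choice of
$\phi$.

\begin{proposition} \label{upperprop}
With probability one, for every $\e>0$ there exists $C<\infty$ such that for
all $0<r\leq 1$,
\[ \int_{\{\delta\leq r\}}\Gamma^{1/2}\,dm\leq C\,r^{\frac12-\e}. \]
\end{proposition}

\begin{proof} See Section \ref{uppersec}. \end{proof}

\begin{proposition} \label{roomprop}
The following hold with probability one.
\begin{itemize}
\item[(i)] For every $\e>0$ and all sufficiently small $r$, there exists
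$z\in D$ with $\delta(z)\geq r$ and $T(z)\geq r^{-3+\e}$.
\item[(ii)] For every rational $\lambda>0$ there exist $z_n\in D$ and Borel
sets $V_n\subset D$ such that $T_n=T(z_n)\to\infty$,
$\;T_n\,m(V_n)\to\pi/\lambda$, and
\[ \big\|T_n^{-1}K_{z_n}-1_{V_n}\big\|_2^2=o(1/T_n),\qquad
   \sup_{w\in V_n}\En(K_w-K_{z_n})=o(T_n). \]
\end{itemize}
\end{proposition}

\begin{proof} See Section \ref{roomsec}. \end{proof}

The exponent $3$ in (i), and in the second bound below, is the one found in
\cite{KMS}.

\begin{corollary} \label{tailcor}
With probability one, for every $\e>0$ there exists $C$ such that for
$r\leq1$, $z\in D$ and $x\geq1$,
\[ m\{\delta\leq r\}\leq Cr^{\frac12-\e},\qquad
   T(z)\leq C\delta(z)^{-3-\e},\qquad
   m\{T\geq x\}\leq Cx^{-\frac23+\e}. \]
\end{corollary}

\begin{proof}
The first bound holds because $\Gamma\geq1$. Integrating $\Gamma^{1/2}$ over
the disk of radius $\delta(z)/2$ about $z$ gives
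$\delta(z)^2\,T(z)^{1/2}\leq C\delta(z)^{1/2-\e/2}$, which is the second.
Therefore $\{T\geq x\}\subset\{\delta\leq Cx^{-1/3+\e/2}\}$, and the third
bound follows by integrating $x^{-1/2}\,\Gamma^{1/2}$ over this set.
\end{proof}

\section{The Neumann Laplacian} \label{neumannsec}

Throughout this section we fix a curve for which Propositions
\ref{upperprop} and \ref{roomprop} hold.

\subsection{Location of the spectrum}

\begin{theorem} \label{specthm}
With probability one, the spectrum of $\Lambda$ is $[0,\infty)$.
\end{theorem}

\begin{proof}
The spectrum is closed, so it suffices to show that it contains each rational
$\lambda>0$. Take $z,V,T$ from Proposition \ref{roomprop}(ii), omitting the
index $n$, and let $u=K_z/T$. Then $\|u\|_2^2\sim\pi/(\lambda T)$. Uniformly
over real $v=v^0+h$ with $\|v\|_{H^1}\leq1$, we have
\[ \int_Duv\,dm=\int_Vv\,dm+o(T^{-1/2}),\qquad
   \Big|\int_Vv^0\,dm\Big|\leq m(V)^{3/4}\|v^0\|_4=o(T^{-1/2}). \]
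By \eqref{repro} and \eqref{growth}, $h=h(z)+o(T^{1/2})$ on $V$, and
$h(z)=O(T^{1/2})$. Hence
\[ \lambda\int_Duv\,dm=\frac\pi T\,h(z)+o(T^{-1/2})=\En(u,v)+o(T^{-1/2}). \]
We have shown that
$|\En(u,v)-\lambda\langle u,v\rangle|\leq o(1)\,\|u\|_2\,\|v\|_{H^1}$. If
$\lambda$ were not in the spectrum, then $v=(\Lambda-\lambda)^{-1}u$ would
satisfy $\|v\|_{H^1}\leq C\|u\|_2$, and the left-hand side would equal
$\|u\|_2^2$. This is impossible for large $n$.
\end{proof}

\subsection{Singularity of the spectrum}

\begin{theorem} \label{singthm}
With probability one, $\Lambda$ has no absolutely continuous spectrum.
\end{theorem}

The proof adapts the commutator argument of trace class scattering theory;
see \cite[Chapter X]{Kato} and \cite{Voi}. We first choose an exhaustion of
$D$ that cuts off each small room at the entrance of its passage.

\begin{lemma} \label{cutlemma}
There are compact sets $\Omega_r\subset D$, containing any given compact
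subset of $D$ once $r$ is small, such that the functions
\[ a_r(z)=\Big[\int_{\Omega_r}|\nabla K_z|^2\Big]^{1/2},\qquad
   b_r(z)=\Big[\int_{D\setminus\Omega_r}|\nabla K_z|^2\Big]^{1/2} \]
satisfy $\int_D(1+a_r)\,b_r\,dm\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
Let $D_r=\{\delta\geq r\}$, and define $\Omega_r$ by
\[ \phi(\Omega_r)=\big\{\xi\in\Disk:\;1-|\xi|\geq r^{10}\,|1-\bar q\xi|
   \mbox{ for some }q\in\phi(D_r)\big\}. \]
This set is compact and contains $\{|\xi|\leq1-2r^{10}\}$.

Fix $z$, and let $p=\phi(z)$ and $\ell(\xi)=|1-\bar p\xi|$. In the coordinate
$\xi$ we have $|\nabla K_z|\leq1/\ell$. Note that $\ell(\xi)$ is at least as
large as each of $|\xi-p|$, $1-|\xi|$ and $1-|p|$. Thus a dyadic shell
$\{s/2<\ell\leq s\}$ contributes at most $c$ to $\int\ell^{-2}$, and the part
of the shell where $1-|\xi|\leq\eta\,\ell(\xi)$ contributes at most $c\eta$.
The shell is empty if $s<e^{-T(z)}/2$.

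Suppose $z\in D_r$. Then $1-|\xi|<r^{10}\ell(\xi)$ outside $\phi(\Omega_r)$,
so $b_r^2\leq cr^{10}(1+T)$. Also $a_r^2\leq\pi T$ and $T\leq Cr^{-4}$.
Therefore $(1+a_r)b_r\leq Cr$ on $D_r$.

Suppose $z\notin D_r$, and let $\beta=\max_{w\in D_r}K(z,w)$. By
\eqref{Kbounds}, $\beta\leq Cr^{-4}$. For every $q\in\Disk$,
\begin{equation} \label{triangle}
 \big|\,|1-\bar q\xi|-|1-\bar qp|\,\big|\leq\ell(\xi).
\end{equation}
Apply this with the maximizing $q$. If $\ell(\xi)\geq e^{-\beta}$ and
$\xi\notin\phi(\Omega_r)$, it gives $1-|\xi|<2r^{10}\ell(\xi)$. Hence
\[ b_r^2\leq c\,r^{10}(1+\beta)+c\,(1+T-\beta)\leq C\,(1+T-\beta). \]
On the other hand, if $\ell(\xi)<r^{10}e^{-\beta}/2$, then \eqref{triangle}
gives $|1-\bar q\xi|\geq e^{-\beta}/2$ for all $q\in\phi(D_r)$, and so
$\xi\notin\phi(\Omega_r)$. Hence $a_r^2\leq c\,(1+\beta)\log(1/r)$. Together
these bounds give $(1+a_r)b_r\leq C\,[\Gamma\log(1/r)]^{1/2}$ outside $D_r$,
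and Proposition \ref{upperprop} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{singthm}]
Suppose there is absolutely continuous spectrum. Then there are a spectral
subspace ${\cal M}$ of $\Lambda$, belonging to a compact subinterval of
$(0,\infty)$, and a nonzero $\psi\in{\cal M}$ whose spectral measure for
$\Lambda^{-1}|_{\cal M}$ has a bounded density. On ${\cal M}$ the norms
$\|v\|_2$, $\|v\|_{H^1}$ and $\|\Lambda v\|_2$ are equivalent. Let
$\psi_t=\exp\{it\Lambda^{-1}\}\psi$. The Riemann--Lebesgue lemma shows that
$\psi_t\to0$ weakly. Plancherel's theorem shows that every bounded linear
functional $l$ on ${\cal M}$ satisfies
\begin{equation} \label{smooth}
 \int_\R|l(\psi_t)|^2\,dt\leq C\,\|l\|^2 .
\end{equation}

For $v=v^0+h$ define
\[ Xv(z)=v^0(z)+h(o)+\frac1\pi\int_{\Omega_r}\nabla h\cdot\nabla K_z . \]
By \eqref{repro} and the Riesz representation theorem, the last term is the
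harmonic function of finite energy, vanishing at $o$, that represents the
functional $h_1\mapsto\int_{\Omega_r}\nabla h\cdot\nabla\bar h_1$. It is
bounded because $\Omega_r$ is compact. Hence $Xv\in H^1(D)$, and
\[ \En(v_1,Xv)=\En(v_1^0,v^0)+\int_{\Omega_r}\nabla h_1\cdot\nabla\bar h \]
is a bounded Hermitian form on $H^1(D)$. Let $I(t)=\En(\psi_t,X\psi_t)$. Then
\begin{equation} \label{flux}
 I'(t)=2\,\Re\En(i\Lambda^{-1}\psi_t,X\psi_t)
 =-2\,\Im\langle\psi_t-X\psi_t,\,X\psi_t\rangle .
\end{equation}

If $v\in{\cal M}$, then $v^0=G\Lambda v$, where $G$ is the Dirichlet Green's
operator of $D$. This operator is compact, and its kernel satisfies
$\sup_z\|G(z,\cdot)\|_2<\infty$. It follows that
$\En(\psi_t^0)=\langle\Lambda\psi_t,G\Lambda\psi_t\rangle\to0$. The harmonic
part of $\psi_t$ tends to zero weakly, so its gradient tends to zero
uniformly on $\Omega_r$. Therefore $I(t)\to0$.

It also follows that the functional $v\mapsto Xv(z)$ has norm at most
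$C[1+a_r(z)]$ on ${\cal M}$. By \eqref{repro},
\[ (v-Xv)(z)=\frac1\pi\int_{D\setminus\Omega_r}\nabla h\cdot\nabla K_z, \]
and this functional has norm at most $Cb_r(z)$. We integrate \eqref{flux},
apply the Cauchy--Schwarz inequality in $t$ for each $z$, and use
\eqref{smooth}. This gives
\[ I(0)\leq\int_0^\infty|I'(t)|\,dt\leq C\int_D(1+a_r)\,b_r\,dm, \]
with $C$ independent of $r$. As $r\to0$ the right-hand side tends to zero,
while $I(0)\to\En(\psi)>0$. This is a contradiction.
\end{proof}

\subsection{Convergence to equilibrium}

Let $P_t=e^{-t\Lambda}$, and let $f_D$ denote the average of $f$ over $D$.
Functions in this subsection are real. If $f$ is bounded, then $P_tf$ has a
smooth version solving the heat equation in $D$. For $x\in D$ let
\[ d_x(t)=\sup_{|f|\leq1}|P_tf(x)-f_D| . \]

\begin{theorem} \label{mixthm}
With probability one, for every $x\in D$, $\;d_x(t)=t^{-2+o(1)}$ as
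$t\to\infty$.
\end{theorem}

\begin{proof}
Let ${\cal B}_z$ denote the disk of radius $\delta(z)/2$ about $z$. Constants
may depend on $x$. If $u$ solves the heat equation in $D$ and $t\geq2$, the
interior estimate gives
\begin{equation} \label{interior}
 |u(t,x)|\leq C\int_{t-1}^t\int_{{\cal B}_x}|u(s,\cdot)|\,dm\,ds .
\end{equation}

For the upper bound we use the method of weak Poincar\'e inequalities
\cite{RW}. Let $0<\alpha<2/3$ and $|v|\leq1$. If $\En(v)\leq1$, then
\eqref{growth} and Corollary \ref{tailcor} give
\[ \|v-v_D\|_2^2\leq\|v-h(o)\|_2^2\leq
   C\,\En(v)+C\int_D\min\{T\,\En(v),1\}\,dm\leq C\,\En(v)^\alpha . \]
The final bound is trivial if $\En(v)>1$. For $|f|\leq1$, the function
$J(t)=\|P_tf-f_D\|_2^2$ therefore satisfies
$J'=-2\En(P_tf)\leq-J^{1/\alpha}/C$. Hence
$J(t)\leq Ct^{-\alpha/(1-\alpha)}$, uniformly in $f$. By symmetry of $P_t$,
\[ \|P_tf-f_D\|_1=\sup_{|g|\leq1}
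   \langle P_{t/2}f-f_D,\,P_{t/2}g-g_D\rangle\leq Ct^{-\alpha/(1-\alpha)} . \]
Now use \eqref{interior} and let $\alpha\uparrow2/3$.

For the lower bound let $r=t^{-1/(1-2\e)}$, take $z$ from Proposition
\ref{roomprop}(i), and write $T=T(z)$. Let $f$ and $g$ be the indicators of
${\cal B}_z$ and ${\cal B}_x$. By \eqref{repro},
\[ \Big|\frac d{ds}\langle P_sg,K_z\rangle\Big|=|\En(P_sg,K_z)|\leq2\pi, \]
and $\langle g,K_z\rangle\leq C$ by \eqref{Kbounds}. For large $t$ we have
$f\leq2(K_z+1)/T$, so $\langle g,P_sf\rangle\leq C(1+s)/T$. Then
\eqref{interior} gives $P_tf(x)\leq Ct/T\leq Cr^{2+\e}$. Since
$f_D\geq r^2/4$, we get $d_x(t)\geq r^2/8$ for large $t$. Finally let
$\e\downarrow0$.
\end{proof}

\subsection{Poincar\'e inequalities}

\begin{theorem} \label{sobthm}
With probability one the following hold. The integral $\int_DT^p\,dm$ is
finite if $0<p<2/3$ and infinite if $p>2/3$. The inequality
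\[ \|v-v_D\|_q\leq C\,\|\nabla v\|_2,\qquad v\in H^1(D), \]
holds for some $C<\infty$ if $1\leq q<4/3$, and for no $C$ if $q>4/3$.
\end{theorem}

\begin{proof}
Finiteness follows from Corollary \ref{tailcor}. Taking $p=q/2$ and using
\eqref{growth}, we get $\|v-h(o)\|_q\leq C\|\nabla v\|_2$ for $q<4/3$, which
implies the inequality.

For the converse statements take $z$ from Proposition \ref{roomprop}(i). The
integral of $T^p$ over ${\cal B}_z$ is at least $c\,r^{2-p(3-\e)}$. The
function $v=K_z$ is at least $T(z)-c$ on ${\cal B}_z$ and is at most $c$ on
${\cal B}_o$. Hence $\|v-v_D\|_q\geq T(z)\,r^{2/q}/C$, while
$\|\nabla v\|_2^2=\pi T(z)$. Choose $\e$ small and let $r\to0$.
\end{proof}

The hyperbolic and quasihyperbolic metrics are comparable, so this gives the
last result listed in the introduction.

\section{Upper bounds on the kernel} \label{uppersec}

From now on we use the half plane coordinate. Let
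\[ \zeta_R=\inf\{t:|U_t|+\sqrt t\geq R\}. \]

\subsection{One-point estimates}

Fix $z\in\Half$. It\^o's formula gives $d\log Z_t=dB_t/Z_t$. This absence of
drift is special to $\kappa=4$, and it underlies the relation with the free
field in \cite{SS}. Let $Q_t$ and $S_t$ be the quadratic variations of the
local martingales $\log|Z_t|$ and $\theta_t$, and let
\[ A_t=A_t(z)=Q_t+S_t=\int_0^t\frac{ds}{|Z_s|^2}. \]
The Loewner equation gives
\begin{equation} \label{clocks}
 dS_t=\sin^2\theta_t\,dA_t,\qquad Y_t=Y_0\,e^{-A_t/2},\qquad
 \Upsilon_t=Y_0\,e^{-S_t}.
\end{equation}

Let $\sigma$ be a finite stopping time. Since $\theta$ is a time change of a
Brownian motion that stays in $(0,\pi)$,
\begin{equation} \label{Stail}
 \Prob\{S_\infty-S_\sigma\geq s\mid\F_\sigma\}\leq c\,e^{-s/2}.
\end{equation}
We say that $z$ {\em settles after $\sigma$} if $S_\infty-S_\sigma\leq1$ and,
for all $t\geq\sigma$, the angle $\theta_t$ stays within $\pi/8$ of one fixed
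endpoint of $(0,\pi)$. The maximal inequality and the bound
$\E[S_\infty-S_\sigma\mid\F_\sigma]\leq\theta_\sigma(\pi-\theta_\sigma)$ give
\begin{equation} \label{settle}
 \Prob\{z\mbox{ does not settle after }\sigma\mid\F_\sigma\}
 \leq c\,\sin\theta_\sigma .
\end{equation}
If $|z|\leq R$, then $|Z_t|\leq cR$ for $t\leq\zeta_R$ by \eqref{move}. The
reflection principle shows that on the event $\{\sigma\leq\zeta_R\}$,
\begin{equation} \label{Qtail}
 \Prob\{Q_{\zeta_R}-Q_\sigma\geq x\mid\F_\sigma\}
 \leq x^{-1/2}\,\log\frac{cR}{|Z_\sigma|}.
\end{equation}
By the Markov property, these three bounds also hold when $z$ is
$\F_\sigma$-measurable.

For small $\eta>0$ let $\tau=\tau(z)=\inf\{t:\sin\theta_t\leq\eta\}$, which
is finite. Let $E(z,\eta)$ be the event that $A_\tau\leq12\log(1/\eta)$ and
$z$ settles after $\tau$. On this event $Y_\tau\geq\eta^6\,\Im z$.

\begin{lemma} \label{goodlemma}
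$\Prob[E(z,\eta)]\geq1-c\eta$.
\end{lemma}

\begin{proof}
Let $M_t=(\sin\theta_t)^{1/2}e^{A_t/8}$. By It\^o's formula and
\eqref{clocks}, the drift of $M$ is $-M\,dS/8$. Thus $M$ is a positive
supermartingale, and $\sup M\leq1/\eta$ with probability at least $1-\eta$.
On this event $e^{A_t/8}\leq\eta^{-3/2}$ for $t<\tau$. Now apply
\eqref{settle} at time $\tau$.
\end{proof}

Given an integer $R$ and a dyadic $r$, let
\[ \Grid_r=\big\{z\in\tfrac r{1000}(\Z+i\Z):\;\Im z\geq r/2,\ |z|\leq R+1\big\}. \]
By the Borel--Cantelli lemma, with probability one,
\begin{equation} \label{gridgood}
 E(z,r^5)\mbox{ holds for all small dyadic $r$ and all }z\in\Grid_r .
\end{equation}
For such $z$ and $\eta=r^5$ we have $A_\tau\leq60\log(1/r)$ and
$Y_\tau\geq r^{32}$.

If $|z|\leq R$ and $\Upsilon(z)\geq r$, let $z'$ be a nearest point of
$\Grid_r$. The hyperbolic distance from $z$ to $z'$ in
$\Half\setminus\gamma[0,t]$ is at most $1/200$. Therefore
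\begin{equation} \label{round}
 |Z_t(z)-Z_t(z')|\leq Y_t(z)/100\quad\mbox{ for all }t.
\end{equation}

\subsection{A two-point estimate}

For two points $z,w$ we write $Z_t=Z_t(z)$, $W_t=Z_t(w)$, and
\[ \Delta_t=|Z_t-\overline W_t|,\qquad \rho_t=\max\{|Z_t|,|W_t|\}. \]
Then $|Z_t-W_t|\leq\Delta_t\leq2\rho_t$ and $\Delta_t\geq Y_t(z)+Y_t(w)$. The
Loewner equation gives
\begin{equation} \label{Delta}
 \p_t\log\Delta_t=-\frac12\,\Re\frac1{Z_t\overline W_t}.
\end{equation}

\begin{lemma} \label{twopoint}
If $\Im z,\Im w\geq\eta$, then with probability at least $1-c\eta$,
\[ \Delta_t\leq2\eta^{-15}\rho_t^2\quad\mbox{ for all }t\geq0 . \]
\end{lemma}

\begin{proof}
Let $\tau=\max\{\tau(z),\tau(w)\}$. The process $\log\rho_t$ is the maximum
of two local martingales. By Tanaka's formula, for $t\geq\tau$,
\[ \log\rho_t\geq\log\rho_\tau+N_t, \]
where $N$ is a local martingale with $N_\tau=0$ and
$d\langle N\rangle_t\leq\rho_t^{-2}dt$. Apply the maximal inequality to
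$\exp\{-N/4-\langle N\rangle/32\}$. With probability at least $1-\eta$,
\begin{equation} \label{expmart}
 2\log\frac{\rho_t}{\rho_\tau}\geq
 -\frac14\int_\tau^t\frac{ds}{\rho_s^2}-8\log\frac1\eta
 \quad\mbox{ for all }t\geq\tau .
\end{equation}
Assume that \eqref{expmart}, $E(z,\eta)$ and $E(w,\eta)$ hold.

For $t\leq\tau$, one of $Y_t(z),Y_t(w)$ is at least $\eta^7$. Hence
$\Delta_t\leq2\eta^{-7}\rho_t^2$ for $t\leq\tau$, and
$\Delta_\tau\geq\eta^7$.

If the two angles settle at opposite endpoints, then $\Delta$ increases after
$\tau$ by \eqref{Delta}. In this case $\rho_t\geq\eta^7/2$ for all $t$, and
the result follows.

If they settle at the same endpoint, then \eqref{Delta} gives
$\p_t\log\Delta_t\leq-1/(4\rho_t^2)$ for $t\geq\tau$. Combining this with
\eqref{expmart}, we get
$\Delta_t/\rho_t^2\leq\eta^{-8}\Delta_\tau/\rho_\tau^2\leq2\eta^{-15}$.
\end{proof}

We call $\sigma=\inf\{t:\Delta_t\leq r^{100}\}$ the {\em merging time} of $z$
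and $w$ at scale $r$.

\begin{proposition} \label{mergeprop}
Fix $R$. With probability one, the following holds for all small dyadic $r$
and all $z,w$ with $|z|,|w|\leq R$ and $\Upsilon(z),\Upsilon(w)\geq r$. If
the merging time $\sigma$ is finite, then $|Z_\sigma|\geq r^{100}$, and for
all $t\geq\sigma$,
\[ \frac{W_t}{Z_t}=1+O(r^{10}),\qquad
 -\log\Delta_t=100\log\frac1r+
 \Big[\frac12+O(r^{10})\Big]\,[A_t(z)-A_\sigma(z)] . \]
\end{proposition}

\begin{proof}
Apply Lemma \ref{twopoint} with $\eta=r^5$ to the $O(r^{-4})$ pairs of points
in $\Grid_r$. By the Borel--Cantelli lemma and \eqref{round}, for small $r$
we have $\Delta_t\leq r^{-80}\rho_t^2$ for all $t$ and all $z,w$ as in the
statement.

Since $\Delta_0\geq2r$, we have $\Delta_\sigma=r^{100}$. Hence
$\rho_\sigma\geq r^{90}$ and
$|Z_\sigma|\geq\rho_\sigma-\Delta_\sigma\geq r^{100}$. Whenever
$\Delta_t\leq2r^{100}$, we have
$(\Delta_t/\rho_t)^2\leq r^{-80}\Delta_t\leq2r^{20}$, and so
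$W_t/Z_t=1+O(r^{10})$. By \eqref{Delta}, $\Delta$ is decreasing at all such
times. It therefore stays below $r^{100}$ after $\sigma$, and integrating
\eqref{Delta} gives the last formula.
\end{proof}

The next lemma expresses the kernel in terms of the flow.

\begin{lemma} \label{dictionary}
With probability one, for every $n\geq2$ and every sufficiently large integer
$R$, the following hold with $\zeta=\zeta_R$. If $z,w\in D$ and
$|z|,|w|\leq n$, then
\[ K(z,w)=-\log\Delta_\zeta+O(1),\qquad T(z)=-\log Y_\zeta(z)+O(1). \]
If $z,w\in D$, $|z|\leq n-1$ and $|w|\geq n$, then $K(z,w)=O(1)$.
\end{lemma}

\begin{proof}
Since $D$ is a Jordan domain, $\phi$ extends to a homeomorphism of the
closures. This gives the last assertion.

Take $R$ so large that $\gamma[\zeta,\infty)$ avoids $\{|z|\leq n\}$. Then
$g_\zeta$ maps $D\cap\{|z|\leq n\}$ into a compact subset $J$ of
$g_\zeta(D)\cup(-\infty,U_\zeta)$. By Schwarz reflection,
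$\chi=\phi\circ g_\zeta^{-1}$ extends to a univalent meromorphic function on
a neighborhood of $J$ and its mirror image, with
$\chi(\bar u)=1/\overline{\chi(u)}$. A univalent function is bi-Lipschitz on
compact sets, in the spherical metric. Therefore
$|1-\chi(u)\overline{\chi(v)}|$ is comparable to $|u-\bar v|$ for $u,v\in J$.
This is the first formula, and the second is the case $w=z$.
\end{proof}

\subsection{Proof of Proposition \ref{upperprop}}

In the disk, the map $z\mapsto1/\bar z$ is a reflection in a diameter, and it
preserves the law of $D$. It therefore suffices to bound the integral over
$\{|z|\leq1\}$. We may assume that $\e<1/2$.

Fix an integer $R\geq2$ and write $\zeta=\zeta_R$. For $z\in\Grid_r$ with
$|z|\leq2$, let
\[ \Xi(z)=\sup\big\{(1+A_\sigma)(1+A_\zeta-A_\sigma):\;
   0\leq\sigma\leq\zeta,\ |Z_\sigma|\geq r^{101}\big\}. \]
Note that $\Xi\geq1+A_\zeta$. We claim that
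\begin{equation} \label{Ximean}
 \E\big[\min\{\Xi(z)^{1/2},r^{-2}\};\;E(z,r^5),\ \Upsilon(z)\leq3r\big]
 \leq c\,\Big(\frac r{\Im z}\Big)^{1/2}\log^5\frac1r .
\end{equation}

Let $\tau=\tau(z)$ with $\eta=r^5$. The event in \eqref{Ximean} is contained
in the $\F_\tau$-measurable event
\[ E'=\big\{S_\tau\geq\log(\Im z/3r)-1,\ |Z_\tau|\geq r^{32}\big\}, \]
and $\Prob(E')\leq c\,(r/\Im z)^{1/2}$ by \eqref{Stail}. On $E(z,r^5)$ we
have $A_\tau\leq60\log(1/r)$, and after $\tau$ the increments of $A$ exceed
those of $Q$ by at most one. Hence $\Xi\leq c\log^2(1/r)\,\Xi'$, where
$\Xi'=1$ if $\tau\geq\zeta$, and otherwise
\[ \Xi'=\sup\big\{(1+Q_\sigma-Q_\tau)(1+Q_\zeta-Q_\sigma):\;
   \tau\leq\sigma\leq\zeta,\ |Z_\sigma|\geq r^{101}\big\}. \]

Let $x_1,x_2\in[1,r^{-4}]$ be dyadic. Suppose that for some $\sigma$ in this
supremum the two factors are at least $x_1$ and $x_2$. Then the same is true
for the stopping time
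\[ \sigma^*=\inf\{t\geq\tau:\;1+Q_t-Q_\tau\geq x_1,\ |Z_t|\geq r^{101}\}. \]
Apply \eqref{Qtail} at $\sigma^*$ and then at $\tau$. On $E'$, the
conditional probability of this event given $\F_\tau$ is at most
$c\log^2(1/r)\,(x_1x_2)^{-1/2}$. We multiply by $2(x_1x_2)^{1/2}$ and sum
over $x_1,x_2$. The result is that, on $E'$, the conditional expectation of
$\min\{(\Xi')^{1/2},r^{-2}\}$ is at most $c\log^4(1/r)$. This proves
\eqref{Ximean}.

Now sum \eqref{Ximean} over the grid. By Markov's inequality, the
Borel--Cantelli lemma and \eqref{gridgood}, with probability one, for all
small dyadic $r$,
\begin{equation} \label{Xisum}
 \sum_{z\in\Grid_r,\ |z|\leq2,\ \Upsilon(z)\leq3r}
 r^2\,\min\{\Xi(z)^{1/2},r^{-2}\}\leq r^{\frac12-\frac\e2}.
\end{equation}
The right-hand side is less than one, so $\Xi(z)<r^{-4}$ in every term. With
probability one this holds for all integers $R$. We choose $R$ as in Lemma
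\ref{dictionary} with $n=2$.

Let $z\in D$ with $|z|\leq1$ and $r\leq\Upsilon(z)<2r$. Its nearest grid
point $z'$ appears in \eqref{Xisum}. We will show that
\begin{equation} \label{GammaXi}
 \Gamma(z)\leq C\log^2(1/r)\;\Xi(z').
\end{equation}
By \eqref{clocks} and \eqref{round}, $A_t(z)=A_t(z')+O(1)$ uniformly in $t$.
In particular $A_\zeta(z)=O(r^{-4})$. By Lemma \ref{dictionary},
\[ T(z)=\tfrac12A_\zeta(z)+O(\log(1/r)). \]
Thus any $w$ with $K(z,w)=O(\log(1/r))$ contributes to $\Gamma(z)$ at most
the right-hand side of \eqref{GammaXi}. This covers all $w$ with $|w|\geq2$.

If $|w|\leq2$ and $\delta(w)\geq\delta(z)$, then $\Upsilon(w)\geq c_0r$ for a
dyadic constant $c_0\leq1$. Let $\sigma$ be the merging time of $z$ and $w$
at scale $c_0r$. If $\sigma>\zeta$, then again $K(z,w)=O(\log(1/r))$. If
$\sigma\leq\zeta$, then Proposition \ref{mergeprop} and \eqref{round} give
$|Z_\sigma(z')|\geq r^{101}$, and
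\begin{align*}
 K(z,w)&=\tfrac12[A_\zeta(z)-A_\sigma(z)]+O(\log(1/r)),\\
 T(z)-K(z,w)&=\tfrac12A_\sigma(z)+O(\log(1/r)).
\end{align*}
This proves \eqref{GammaXi}.

By \eqref{Xisum} and \eqref{GammaXi}, the integral of $\Gamma^{1/2}$ over
$\{z\in D:|z|\leq1,\ r\leq\Upsilon(z)<2r\}$ is at most $Cr^{1/2-\e}$ for
small dyadic $r$. We sum over scales. The larger scales only affect the
constant, since $\Gamma$ is bounded on compact subsets of $D$. \qed

\section{Proof of Proposition \ref{roomprop}} \label{roomsec}

In this section $r$ is a small dyadic number and
\[ L=\log^2(1/r). \]
Thus $e^{-cL}$ is eventually smaller than every power of $r$. We first find
about $r^{-3/2}$ disjoint time intervals in which the curve can try to make a
room of size $r$. We then estimate the chance that one trial succeeds.

For dyadic $y$ let $t_j=3jy^2$, $j\geq0$. Given $R$ and $r$, we call the pair
$(y,j)$ {\em available} if
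\[ r^{33}\leq y\leq R,\quad t_j\leq R,\quad |f_{t_j}(iy)|\leq R+1,\quad
   rL^{-3}\leq y\,|f_{t_j}'(iy)|\leq rL^3 . \]
This event is $\F_{t_j}$-measurable.

\begin{lemma} \label{manylemma}
Let $\e>0$. With probability one there is an integer $R$ such that, for all
small dyadic $r$, at least $r^{-3/2+\e}$ pairs are available.
\end{lemma}

\begin{proof}
For some $R$, the set $\gamma[0,R]\cap\{\Im z\geq1/R,\ |z|\leq R-1\}$ has
Hausdorff dimension greater than $(3-\e)/2$. The same is then true of its
lower box dimension. For small $r$ we can therefore find at least
$r^{-(3-\e)/2}$ points $z\in\Grid_r$, at mutual distance at least $r$, each
within $r/1000$ of this set.

For such a point $\Upsilon_0>r$ and $\Upsilon_R\leq r/500$. By
\eqref{gridgood}, $\Upsilon_\tau\leq er/500$. Hence $\Upsilon_t$ decreases
from $r$ to $r/e$ before time $\min\{\tau,R\}$. Meanwhile $S$ increases by
$1$, and $A$ increases by at most $60\log(1/r)$. By \eqref{clocks}, there is
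a time $t\leq R$ with
\[ r/e\leq\Upsilon_t\leq r,\qquad
   \sin^2\theta_t\geq\frac1{60\log(1/r)},\qquad Y_t\geq r^{32}. \]
Assign to $z$ the pair $(y,j)$ with $y\leq Y_t<2y$ and $t_j\leq t<t_{j+1}$.

Since $\p_sY_s^2\geq-1$ and $\p_sS_s\leq Y_s^{-2}$, we have
$y\leq Y_{t_j}\leq3y$ and $r/e\leq\Upsilon_{t_j}\leq e^3r$. By \eqref{move}
and L\'evy's modulus of continuity, $|Z_{t_j}|\leq Cy\sqrt{\log(1/r)}$. Thus
$Z_{t_j}(z)$ lies in the box
\[ \{u:\;|\Re u|\leq y\log(1/r),\ y\leq\Im u\leq3y\}. \]
Every point of the box is within hyperbolic distance $\log L+c$ of $iy$. The
Lipschitz bound for $\log\Upsilon_{t_j}$ now shows that $(y,j)$ is available.
The same bound shows that distinct points assigned to $(y,j)$ are at
hyperbolic distance at least $c$ from each other in
$\Half\setminus\gamma[0,t_j]$. The box holds at most $c\log(1/r)$ points
separated in this way, and the lemma follows.
\end{proof}

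We next describe the first part of a trial, at unit scale. With probability
one $f_1(u)\to\gamma(1)\in\Half$ as $u\to0$. We can therefore fix $\e_0>0$
and a closed hyperbolic disk ${\cal C}\subset\Half$ centered at $i$ such that
\begin{equation} \label{fresh}
 \Prob\{f_1(u)\in{\cal C}\mbox{ for all }u\in\Half
 \mbox{ with }|u|\leq\e_0\}\geq1/2 .
\end{equation}
Let
\[ z=f_1(i/L),\qquad \sigma_1=\inf\{t\geq1:|Z_t(z)|=e^{-L}/L\}, \]
\[ V=\{w\in\Half\setminus\gamma[0,\sigma_1]:\;
   |Z_{\sigma_1}(w)|\leq2|Z_{\sigma_1}(z)|\}. \]
The set $V$ will be the room. Quantities written without an argument refer to
the point $z$.

\begin{lemma} \label{triallemma}
For small $r$, with probability at least $c/L$, all of the following hold.
\begin{itemize}
\item $\sigma_1\leq2$ and $V\subset{\cal C}$.
\item $\Upsilon_{\sigma_1}\geq L^{-7}$, $\;Y_{\sigma_1}\geq e^{-L^4}$,
$\;\theta_{\sigma_1}>\pi/2$ and $\sin\theta_{\sigma_1}\leq e^{-L}$.
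\item The set $V_*=\{w\in V:Y_{\sigma_1}(w)\leq e^{-1/r}\}$ has Lebesgue
measure at most $r^{1/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
By the gambler's ruin estimate and left-right symmetry, there is probability
at least $c/L$ that the event in \eqref{fresh} occurs, that after time $1$
the process $|Z|$ reaches $e^{-L}/L$ before $2/L$, and that
$\theta_{\sigma_1}\geq\pi/2$. We remove four events, each of probability
$o(1/L)$.

First, $(\Re Z_t)^2-t$ is a local submartingale. From any starting point, the
expected time until $|Z|\geq2/L$ is therefore at most $4/L^2$. By the Markov
property, the probability that $|Z|<2/L$ throughout $[1,1+1/L]$ is
exponentially small in $L$. We remove this event together with the event that
$|U_t-U_1|$ exceeds $L^{-1/4}$ on that interval. Then $\sigma_1\leq1+1/L$. By
\eqref{move}, $|Z_1(w)|\leq\e_0$ for all $w\in V$, so $V\subset{\cal C}$.

Second, we remove $\{S_\infty-S_1\geq4\log L\}$, using \eqref{Stail}. The
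point $f_1(i)$ has $Y_t\geq1$ for $t\leq1$, so $|f_1'(i)|\geq1/e$ by
\eqref{clocks}. The Lipschitz bound gives $\Upsilon_1(z)\geq L^{-2}/e$, and
hence $\Upsilon_{\sigma_1}\geq L^{-7}$.

Third, run $\log|Z_t/Z_1|$ on the clock $Q_t-Q_1$, so that it is a Brownian
motion. We remove the event that it hits $-L$ before time $4L$ or stays in
$(-L,\log2)$ until time $L^3$. Then
$4L\leq A_{\sigma_1}-A_1\leq L^3+4\log L$. By \eqref{clocks}, this gives the
bounds on $Y_{\sigma_1}$ and $\sin\theta_{\sigma_1}$.

Fourth, for $w\in{\cal C}$, the bounds \eqref{Stail} and \eqref{Qtail} give
\[ \Prob\{Y_2(w)\leq e^{-1/r}\}\leq
   \Prob\{\zeta_L\leq2\}+\Prob\{A_{\zeta_L}(w)\geq1/r\}
   \leq c\,r^{1/2}\log L . \]
We remove the event that $\{w\in{\cal C}:Y_2(w)\leq e^{-1/r}\}$ has Lebesgue
measure greater than $r^{1/4}$. By Markov's inequality its probability is at
most $c\,r^{1/4}\log L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{roomprop}]
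Fix rational numbers $0<\e<1/10$ and $\lambda>0$, and an integer $R$. If
$(y,j)$ is available, apply Lemma \ref{triallemma} to the curve
\[ t\mapsto y^{-1}\big[g_{t_j}(\gamma(t_j+y^2t))-U_{t_j}\big], \]
which is an $SLE_4$ independent of $\F_{t_j}$. Carry $z,V,V_*$ and $\sigma_1$
back by $u\mapsto f_{t_j}(yu)$ and $t\mapsto t_j+y^2t$, keeping their names.
On the event of the lemma, the distortion theorem on ${\cal C}$ shows that
$V\subset\{|w|\leq R+2\}$ and
\begin{equation} \label{room}
 \Upsilon_{\sigma_1}\geq rL^{-c},\qquad
 r^2L^{-c}\leq m(V)\leq r^2L^c,\qquad m(V_*)\leq r^{9/4}L^c .
\end{equation}
For the lower bound on $m(V)$, note that $V$ contains a disk of radius
$c\Upsilon_{\sigma_1}$ about $z$, by the Koebe theorem. We also have
$|Z_{\sigma_1}|=ye^{-L}/L$ and $Y_{\sigma_1}\geq ye^{-L^4}$, and
$Y_{\sigma_1}(w)\geq ye^{-1/r}$ for $w\in V\setminus V_*$.

\medskip

{\em Making the passage.} We carry out the argument twice, with
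\[ x=r^{-3+4\e}\ \mbox{ for (i)},\qquad
   x=\frac{2\pi}{\lambda\,m(V)}\ \mbox{ for (ii)}. \]
In both cases $x$ is $\F_{\sigma_1}$-measurable and
$r^{-2}L^{-c}\leq x\leq r^{-3+4\e}$. Let $\sigma_2$ be the first time after
$\sigma_1$ at which $|Z|=e^{L/2}|Z_{\sigma_1}|$. The trial is a {\em success}
if the event of Lemma \ref{triallemma} occurs and
\[ x\leq Q_{\sigma_2}-Q_{\sigma_1}\leq x\,(1+1/L),\qquad
   S_{\sigma_2}-S_{\sigma_1}\leq1,\qquad \theta_{\sigma_2}>\pi/2 . \]
Since $dt=|Z|^2dA$, a success has
$\sigma_2-\sigma_1\leq3xy^2e^{-L}\leq y^2$. Thus success is decided by time
$t_{j+1}$.

Given $\F_{\sigma_1}$, the variable $Q_{\sigma_2}-Q_{\sigma_1}$ is the time a
Brownian motion takes to reach $L/2$. Its density is
$L\,(8\pi s^3)^{-1/2}e^{-L^2/8s}$, so the first condition has probability at
least $cx^{-1/2}$. By \eqref{settle}, the other two conditions fail with
probability at most $ce^{-L}$. Therefore, on the event that $(y,j)$ is
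available,
\[ \Prob\{\mbox{success}\mid\F_{t_j}\}\geq c\,L^{-1}\,r^{\frac32-2\e}. \]

Fix $y$. The probability that at least $r^{-3/2+\e}/L$ indices $j$ are
available and none succeeds is at most $\exp\{-c\,r^{-\e}L^{-2}\}$. There are
fewer than $L$ possible values of $y$. Apply the Borel--Cantelli lemma for
each $R$, and then take $R$ from Lemma \ref{manylemma}. We find that, with
probability one, for every small dyadic $r$ some $y$ has a success.

For each $y$ consider the first success, if there is one. Its time $\sigma_2$
is a stopping time, and $\sin\theta_{\sigma_2}\leq e^{-L}$. By \eqref{settle}
and \eqref{Qtail}, outside an event of probability $cLr^{1/4}$,
\begin{equation} \label{future}
 z\mbox{ settles after }\sigma_2\quad\mbox{and}\quad
 Q_{\zeta_{1/r}}-Q_{\sigma_2}\leq r^{-1/2}.
\end{equation}
For each $R$ these probabilities are summable over $y$ and $r$. Hence, with
probability one, for every small dyadic $r$ there is a success satisfying
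\eqref{future}. We fix one.

\medskip

{\em Proof of (i).} Choose $\zeta=\zeta_{R'}$ as in Lemma \ref{dictionary}
with $n=R+3$, and with $R'$ so large that $\zeta\geq R+3R^2$. For small $r$
we have $\sigma_2\leq\zeta\leq\zeta_{1/r}$. Since $\theta_t\to\pi$, the point
$z$ is in $D$. Since $S_\infty-S_{\sigma_1}\leq2$, we have
$\delta(z)\geq rL^{-c}$. Also $A_\zeta-A_{\sigma_2}\leq2r^{-1/2}$. By Lemma
\ref{dictionary} and \eqref{clocks},
\begin{equation} \label{depth}
 T:=T(z)=\tfrac12(A_\zeta-A_{\sigma_1})+O(L^4)=\tfrac x2\,[1+o(1)].
\end{equation}
Take $x=r^{-3+4\e}$. Since $\e$ is arbitrary and $r$ runs over all small
dyadic numbers, this proves (i).

\medskip

{\em Proof of (ii).} Now $T\,m(V)\to\pi/\lambda$, and so
$r^{-2}L^{-c}\leq T\leq r^{-2}L^c$. Let
\[ {\cal N}=\{w\in\Half:|w|\leq R+3,\ \Upsilon(w)<r^5\},\qquad
   V'=V\setminus(V_*\cup{\cal N}). \]
Corollary \ref{tailcor} applies to both sides of the curve, and $m(\gamma)=0$.
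Hence $m({\cal N})\leq r^{9/4}$ for small $r$, and $m(V')\sim m(V)$ by
\eqref{room}.

Suppose $w\notin{\cal N}$ and $|w|\leq R+3$, and let $\sigma$ be the merging
time of $z$ and $w$ at scale $r^5$. We apply Proposition \ref{mergeprop},
noting that $3|Z_t|<r^{500}$ throughout $[\sigma_1,\sigma_2]$.

If $w\in V$, then $\Delta_{\sigma_1}\leq3|Z_{\sigma_1}|$, so
$\sigma\leq\sigma_1$. Thus $W_t/Z_t=1+O(r^{50})$ for all $t\geq\sigma_1$. In
particular $w\in D$. By Lemma \ref{dictionary}, \eqref{depth} and
\eqref{Kbounds},
\begin{equation} \label{inside}
 K(z,w)=T+O(L^4).
\end{equation}
If moreover $w\notin V_*$, then
\[ T(w)=-\log Y_{\sigma_1}(w)+\tfrac12[A_\zeta(w)-A_{\sigma_1}(w)]+O(1)
   \leq T+O(1/r). \]
By \eqref{repro}, uniformly for $w\in V'$,
\[ \En(K_w-K_z)=\pi\,[T(w)+T-2K(z,w)]=O(1/r)=o(T). \]

If $w\in D\setminus V$, then $|W_{\sigma_1}|>2|Z_{\sigma_1}|$, so
$\sigma>\sigma_1$. A finite merging time has $|Z_\sigma|\geq r^{500}$, so in
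fact $\sigma>\sigma_2$. Whether or not $\sigma\leq\zeta$, it follows that
\begin{equation} \label{outside}
 |K(z,w)|\leq500\log(1/r)+(A_\zeta-A_{\sigma_2})+O(1)=O(r^{-1/2}).
\end{equation}
By Lemma \ref{dictionary}, the same bound holds if $|w|>R+3$.

On the remaining set $D\cap(V_*\cup{\cal N})$ we have $|K_z|\leq2T$ by
\eqref{Kbounds}. Combining this with \eqref{inside} and \eqref{outside}, we
get
\[ \big\|T^{-1}K_z-1_{V'}\big\|_2^2\leq C\,r^{-1}T^{-2}+C\,r^{9/4}L^c=o(1/T). \]
The points $z$ and sets $V'$ obtained for $r=2^{-n}$ therefore have all the
properties required in (ii).
\end{proof}

\end{document}
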